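\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ad}{ad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{The exact smoothness of a nilpotent action\\ in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parkhe proved that every action of a finitely-generated virtually nilpotent group $G$ on a connected one-manifold is conjugate to a $C^{1+\alpha}$ action for $\alpha<1/d(G)$, where $d(G)$ is the growth degree of $G$. We find the optimal exponent for each individual action, on each of the four one-manifolds. It is $1/D$, where $D$ is the largest growth degree of the orbit of an interval in a canonical decomposition of the manifold. The value $1/D$ itself is not attained, except possibly for free actions on the line or circle and for a null set of translation numbers. It follows that, for every non-cyclic torsion-free nilpotent $G$, Parkhe's range is exactly the range valid for all actions. We also extend his structure and smoothing theorems to all countable groups whose orbits have polynomial growth of bounded degree.
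\end{abstract}

\section{Introduction}

Let $M$ be one of $\R$, $[0,1)$, $[0,1]$ and $S^1$. All our groups act by orientation-preserving homeomorphisms, and conjugacy means topological conjugacy. For $0<\alpha\le1$, the group $\Diff_+^{1+\alpha}(M)$ consists of the $C^1$ diffeomorphisms whose derivative is $\alpha$-H\"older on compact sets. For $\alpha=1$ this is a Lipschitz condition.

How smooth an action can be made depends on more than the group. Consider three actions of $\Z^2$ on $[0,1]$. Two time maps of a flow can be conjugated to $C^\infty$. If the first generator has no interior fixed point, and the second acts nontrivially on a fundamental interval of the first, then Kopell's lemma rules out $C^2$, although there are $C^{1+\alpha}$ examples for all $\alpha<1$ \cite{T}. Finally, identify $(0,1)$ with $\R$ and take the unit translation together with a lift of a Denjoy homeomorphism. Now every $\alpha>1/2$ is ruled out \cite{DKN,JNR}, but this restriction disappears if the two endpoints are removed.

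Parkhe \cite{P} showed that a finitely-generated virtually nilpotent group permutes a dense family of intervals, on each of which the stabilizer acts either trivially or as a minimal abelian group. We will need a canonical version of this decomposition. It exists with no algebraic hypothesis. For $G\subset\Homeo_+(M)$ and $x\in M$, put
$$d(x)=\sup_{S}\ \limsup_{n\to\infty}\frac{\log\#(S^nx)}{\log n},$$
where $S$ runs over the finite subsets of $G$ containing $1$. An \emph{orbital} is a component of $M\setminus\Fix(g)$, where $g\in G$ has a fixed point. Let $E$ be the union of $\partial M$ and the closure of the set of endpoints of orbitals. We write $G_J$ for the stabilizer of a set $J$.

\begin{theorem}[Structure Theorem]\label{structure}
Let $G\subset\Homeo_+(M)$ be a group with $d(x)<\infty$ for every $x$. Then $E$ is nowhere dense. For each component $J$ of $M\setminus E$ there are a continuous monotone map $\pi$ from $J$ onto $\R$ (onto $S^1$ if $J=S^1$) and a homomorphism $\theta$ on $G_J$, whose kernel acts trivially on $J$, such that $\pi(gx)=\pi(x)+\theta(g)$. They can be chosen so that one of the following holds:
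\begin{itemize}
\item $\pi$ is a homeomorphism;
\item $\theta$ has dense image, and the interiors of the nontrivial fibers of $\pi$ have dense union in $J$.
\end{itemize}
\end{theorem}

In the second case we call $J$ \emph{exceptional}, and we call the interiors of the nontrivial fibers \emph{gaps}. The \emph{cells} of the action are the gaps and the non-exceptional components. They are disjoint, have dense union, and are permuted by $G$. Unless $G$ is conjugate to a group of rotations of $S^1$, each cell is a copy of $\R$ on which its stabilizer acts by translations. Parkhe's intervals are recovered by cutting a cell into fundamental domains when this translation group is infinite cyclic.

\subsection{Application: The optimal H\"older exponent}

Parkhe used his decomposition to conjugate any finitely-generated virtually nilpotent $G$ into $\Diff_+^{1+\alpha}(M)$ for $\alpha<1/d(G)$, where $d(G)$ is the growth degree of the group. In fact only the growth of the orbits matters. In the following theorem $G$ may be infinitely generated or of exponential growth.

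\begin{theorem}\label{general}
Let $G\subset\Homeo_+(M)$ be countable, let $d\ge1$, and suppose $d(x)\le d$ for all $x$. Then there is a single homeomorphism $\psi$ such that $\psi G\psi^{-1}\subset\Diff_+^{1+\alpha}(M)$ for all $\alpha<1/d$.
\end{theorem}

For nilpotent groups we can find the exact exponent. Call a connected open set $I$ a \emph{block} if each $gI$ is equal to $I$ or disjoint from it. Given a finite set $S\subset G$ and a compact set $W\subset M$, let $V_{S,W}(I,n)$ count the blocks that can be reached from $I$ in at most $n$ steps $I'\mapsto sI'$, where $s\in S$ and both $I'$ and $sI'$ meet $W$. Define
$$\deg I=\sup_{S,W}\ \limsup_{n\to\infty}\frac{\log V_{S,W}(I,n)}{\log n},
\qquad D=\sup\{\deg I: I\text{ is a cell}\}.$$
The number $D$ is a conjugacy invariant. If $M$ is compact and $G$ is finitely generated, then $\deg I$ is the growth degree of the Schreier graph of $G/G_I$. Lemma \ref{formula} gives an algebraic formula for it on every $M$. The three actions of $\Z^2$ above have $D=0$, $1$ and $2$.

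\begin{theorem}\label{main}
Let $G\subset\Homeo_+(M)$ be finitely generated and virtually nilpotent. Then $D$ is an integer with $0\le D\le d(G)$, and the following hold.
\begin{enumerate}
\item[(a)] If $D=0$, then $G$ is conjugate into $\Diff_+^\infty(M)$.
\item[(b)] If $D\ge1$, there is a single homeomorphism $\psi$ such that $\psi G\psi^{-1}\subset\Diff_+^{1+\alpha}(M)$ for all $\alpha<1/D$.
\item[(c)] Let $D\ge1$. If $1/D<\alpha\le1$, then $G$ is not conjugate into $\Diff_+^{1+\alpha}(M)$. The same is true for $\alpha=1/D$ if $D=1$, or if some cell of degree $D$ is not a gap.
\end{enumerate}
\end{theorem}

For gaps, the value $\alpha=1/D$ requires a different argument, which involves arithmetic. If $I$ is a gap in an exceptional component $J\ne M$, then $G_J/G_I\cong\Z^q$ for some $q\ge2$, and $\theta$ is a vector in $\mathrm{Hom}(G_J/G_I,\R)\cong\R^q$.

\begin{theorem}\label{endpoint}
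In the setting of Theorem \ref{main}, let $I$ be a gap of degree $D\ge2$ in an exceptional component $J\ne M$. Unless $\theta$ belongs to a certain Lebesgue-null set, $G$ is not conjugate into $\Diff_+^{1+1/D}(M)$. The null set depends only on the abstract groups $G\supset G_J\supset G_I$ and, if $G$ acts on $\R$ without a global fixed point, on the translation number homomorphism of that action.
\end{theorem}

Parkhe asked for the least smoothable action of a given group. For torsion-free nilpotent groups we obtain the following answer.

\begin{corollary}\label{worst}
Let $G$ be a finitely-generated, torsion-free, non-cyclic nilpotent group, and fix $M$. All faithful actions of $G$ on $M$ are conjugate to $C^{1+\alpha}$ actions if and only if $\alpha<1/d(G)$.
\end{corollary}

\subsection{Remarks and Questions}

The closest earlier work is that of Escayola and Kleptsyn \cite{EK}. Extending \cite{JNR,ER}, they found the best regularity of a faithful action of a given torsion-free nilpotent group on $[0,1]$, $[0,1)$ or $S^1$. They construct specially chosen actions, and they bound the regularity of the others, including at the critical exponent, using orbitals of central elements. Those orbitals do not determine the regularity of a prescribed action. For example, the Heisenberg group $\langle f,g\rangle$, with center generated by $h=[f,g]$, has faithful actions on $[0,1]$ whose cells have stabilizers conjugate to $\langle g,h\rangle$, $\langle h\rangle$, $\langle g\rangle$ or $\{1\}$. These have $D=1,2,3,4$. In the third action the orbitals of $h$ have degree only $1$.

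Sharp exponents were previously known for particular families. These include the Denjoy and Pixton actions of $\Z^d$ \cite{T,DKN} and the Farb--Franks actions of the unitriangular groups \cite{CJN,N2}. Theorem \ref{main} also shows that regularity improves after a conjugacy. A finitely-generated virtually nilpotent group of class $C^2$ is conjugate to a $C^\infty$ one. One of class $C^{1+\alpha}$ with $\alpha>1/(k+1)$, where $k\ge1$ is an integer, is conjugate to one of class $C^{1+\beta}$ for all $\beta<1/k$.

Theorem \ref{general} should be compared with the work of Kim, Matte Bon, de la Salle and Triestino \cite{KMST}. They smooth actions with subexponential orbit growth, with control of the modulus of continuity, after blowing up orbits. We borrow their device of giving generators rapidly increasing lengths. The power weights in our construction come from \cite{T,P}. The ping-pong argument of Lemma \ref{nested} is classical; see \cite{N1}. Averaging over paths to control distortion is an idea of Deroin, Kleptsyn and Navas \cite{DKN}. It was adapted to general nilpotent groups and to half-open intervals in \cite{EK}, and slowly growing distortion was used at the critical exponent in \cite{N2,EK}.

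Our results decide every $\alpha\ne1/D$. They do not decide $\alpha=1/D$ when $D\ge2$, all cells of degree $D$ are gaps, and either $J=M$ or the relevant vectors $\theta$ lie in the null sets of Theorem \ref{endpoint}. When $J=M$, the group is abelian and acts freely on the line or circle.

\begin{question}
Is the exponent $1/D$ attained for some translation vectors in the null set of Theorem \ref{endpoint}?
\end{question}

\section{Proof of Theorem \ref{structure} and Theorem \ref{general}}

In this section $d(x)<\infty$ for all $x$. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\begin{lemma}\label{nested}
Every orbital is a block. Two orbitals that meet are nested, and a point $x$ lies in at most $d(x)$ orbitals.
\end{lemma}

\begin{proof}
Let $J$ be an orbital of $g$. Suppose $f\in G$ sends an endpoint $a$ of $J$, say the left one, into $J$. Choose $b\in J$ to the right of $fa$. Replacing $g$ by its inverse if necessary, we have $g^nb\to a$ from the right. For large $n$, the maps $g^n$ and $fg^n$ send $(a,b)$ to disjoint subintervals of $(a,b)$. This produces an orbit of exponential growth, which is impossible. So no $fJ$ has an endpoint in $J$. If $fJ$ meets $J$, then $J\subset fJ$ by connectedness, and equality follows by symmetry.

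Suppose that orbitals $J_1,J_2$ of $g_1,g_2$ meet and are not nested. Each then contains an endpoint of the other. Since $g_2$ fixes a point of the block $J_1$, it preserves $J_1$ and fixes its endpoints. One of these is in $J_2$, a contradiction.

Finally, let $J_1\supsetneq\dots\supsetneq J_k\ni x$ be orbitals of $g_1,\dots,g_k$. Every nonzero power of $g_i$ moves an endpoint of $J_{i+1}$, so the intervals $g_i^nJ_{i+1}$ are pairwise disjoint. Hence the points $g_1^{n_1}\cdots g_k^{n_k}x$ are all distinct, and $d(x)\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Suppose $E$ contains an open interval $U_0$. Inductively choose an orbital $J_k$ with an endpoint in $U_{k-1}$, and an open interval $U_k$ with compact closure in $U_{k-1}\cap J_k$. The $J_k$ are distinct and have a common point, contrary to Lemma \ref{nested}.

Let $J$ be a component of $M\setminus E$. An element with a fixed point in $J$ is the identity on $J$, since otherwise one of its orbitals would end in $J$. So the group induced by $G_J$ on $J$ acts freely. H\"older's theorem (see \cite{N1}) says that a free action on the line or circle is semi-conjugate, by a continuous monotone surjection, to a faithful action by translations. It also says that the semi-conjugacy can be taken to be a conjugacy if the translation group is discrete. This gives $\pi$ and $\theta$.

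If $\theta$ has dense image and one fiber of $\pi$ is nontrivial, then the values of the nontrivial fibers are dense. Every open subinterval of $J$ therefore either lies in a fiber or contains a nontrivial one.
\end{proof}

The next lemma will be used in Section 3.

\begin{lemma}\label{toorbital}
If a component $I$ of $M\setminus E$ is not $G$-invariant, there is an orbital $I_1$ with $G_{I_1}\subset G_I$.
\end{lemma}

\begin{proof}
Let $J$ be the smallest orbital strictly containing $I$, or $J=M$ if there is none. Then $J$ meets $E\setminus\partial M$, so it contains an endpoint $a$ of some orbital $I_1$. Every $g\in G_{I_1}$ fixes $a$. If $gI\ne I$, then $I$ is strictly contained in an orbital of $g$. That orbital omits $a$, so it does not contain $J$. This contradicts the choice of $J$.
\end{proof}

We turn to smoothing. Assume that $G$ is countable. We may assume that the cells are intervals, since rotations are already smooth. Let $Y$ be the union of the cells, let $I_1,I_2,\dots$ represent their orbits, and put $Y_i=GI_i$. Choose $y_i\in I_i$, and a coordinate on $I_i$ in which $G_{I_i}$ acts by translations. The rule $gy+t=g(y+t)$ extends the translations of the $I_i$ to a flow on $Y$ commuting with $G$. Let $dy$ be the corresponding $G$-invariant Lebesgue measure on $Y$.

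Exhaust $G$ by increasing finite symmetric sets $S_n\ni1$. Choose increasing compact sets $W_n$ such that every compact subset of $M$ lies in one of them. A \emph{move of type $n$} replaces $y$ by $sy$, where $s\in S_n$ and the cells of $y$ and $sy$ both meet $W_n$. Such a move has cost $c_n$, where $c_1<c_2<\cdots$ are positive integers to be chosen. Let $O_i(r)$ be the set of points that can be reached from $y_i$ at total cost at most $r$.

\begin{proposition}\label{smoothing}
Let $d,m\ge1$. Suppose the costs can be chosen so that, for each $i$, the set $T_i(r)=O_i(r)+[-r^m,r^m]$ has measure at most $r^{m+d+o(1)}$ as $r\to\infty$. Then a single homeomorphism conjugates $G$ into $\Diff_+^{1+\alpha}(M)$ for all $\alpha<1/d$.
\end{proposition}

\begin{proof}
For $y\in Y_i$, put $\rho(y)=\inf\{r\ge R_i:y\in T_i(r)\}$, where $R_i\ge1$, and put $w=\rho^m$. By hypothesis, $\int_{Y_i}\rho^{-m-p}\,dy$ is finite for $p>d$. It tends to $0$ as $R_i\to\infty$, by dominated convergence. Choose $R_i$ to make it at most $2^{-i}$ for $p=d+1/i$. Then $\rho^{-m-p}$ is integrable on $Y$ for every $p>d$.

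Fix $g\in G$ and a compact connected set $W\subset M$. Choose $n$ with $g\in S_n$ and $W\cup gW\subset W_n$. The definition of $\rho$ gives
\begin{equation}\label{lip}
|w(y+t)-w(y)|\le|t|,\qquad|\rho(gy)-\rho(y)|\le c_n.
\end{equation}
The first inequality holds on all of $Y$, and the second on every cell meeting $W$. All estimates involving $g$ below are made on these cells, with constants independent of the cell.

For $d<p\le d+1$, set $\gamma=1+p/(2m)$ and
$$F_p(y)=\int_\R\big(w(y+t)^2+t^2\big)^{-\gamma}\,dt.$$
In the flow coordinate of a cell we have $F_p(y)=\int u^{-\gamma}dz$ and $F_p(gy)=\int\tilde u^{-\gamma}dz$, where
$$u=w(z)^2+(z-y)^2,\qquad\tilde u=w(gz)^2+(z-y)^2.$$
By \eqref{lip}, $\tilde u\asymp u\asymp w(y)^2+(z-y)^2$ and $|\tilde u-u|\lesssim u^{1-1/(2m)}$. Also $\partial_yu=\partial_y\tilde u=O(u^{1/2})$. Therefore
$$|\partial_yu^{-\gamma}|\lesssim u^{-\gamma-\frac12},\quad
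|\tilde u^{-\gamma}-u^{-\gamma}|\lesssim u^{-\gamma-\frac1{2m}},\quad
|\partial_y(\tilde u^{-\gamma}-u^{-\gamma})|\lesssim u^{-\gamma-\frac12-\frac1{2m}}.$$
For the exponents $\beta\ge1$ occurring here, $\int u^{-\beta}dz\asymp w(y)^{1-2\beta}$. Thus $F_p\asymp\rho^{-m-p}$, and $F=F_p$ is $C^1$ along the flow and satisfies
\begin{equation}\label{F}
F\circ g\asymp F,\quad|F'|\lesssim\frac Fw,\quad|F\circ g-F|\lesssim\frac F\rho,\quad|(F\circ g-F)'|\lesssim\frac F{\rho w}.
\end{equation}
The constants do not depend on $p$. So \eqref{F} also holds for $F=\sum_k\varepsilon_kF_{d+1/k}$, where $0<\varepsilon_k\le2^{-k}$ are small enough to make $F$ integrable. For each $p>d$, this $F$ satisfies $F\gtrsim\rho^{-p}/w$, with a constant depending on $p$.

Let $\nu=F\,dy$, regarded as a measure on $M$ that vanishes off $Y$. It is finite, has no atoms, and has full support. Using it as arclength gives a new smooth structure on $M$, diffeomorphic to the usual one. Put $\varphi=\log(F\circ g/F)$ on $Y$, and $\varphi=0$ elsewhere. Then $\nu(gA)=\int_Ae^\varphi\,d\nu$ for Borel sets $A$. So it suffices to show that $\varphi$ is $1/p$-H\"older on $W$ with respect to $\nu$, for every $p>d$. From \eqref{F} we get
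$$|\varphi|\lesssim\frac1\rho,\qquad|\varphi'|\lesssim\frac1{\rho w}.$$

Consider an arc $A\subset W$ lying in one cell. Label its ends $y$ and $y+t$ so that $\rho(y)\le\rho(y+t)$, and put $\lambda=\min(1,2|t|/w(y))$. Within flow time $w(y)/2$ of $y$ we have $w\asymp w(y)$. Hence
$$\nu(A)\gtrsim\lambda\rho(y)^{-p},\qquad|\varphi(y+t)-\varphi(y)|\lesssim\lambda/\rho(y)\lesssim\nu(A)^{1/p},$$
where the last step uses $p\ge1$. Now let $A\subset W$ be an arc not contained in a cell. If an end $y$ of $A$ belongs to $Y$, then $A$ contains a flow half-line starting at $y$. So $|\varphi(y)|\lesssim1/\rho(y)\lesssim\nu(A)^{1/p}$. At an end outside $Y$ we have $\varphi=0$. The H\"older estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Choose $c_n$ so large that $\#(S_n^ky_i)\le k^{d+1/n}$ for all $k\ge c_n$ and $i\le n$. If $c_n\le r<c_{n+1}$, then $O_i(r)\subset S_n^{\lfloor r\rfloor}y_i$. Thus $\#O_i(r)\le r^{d+o(1)}$, and Proposition \ref{smoothing} applies with $m=1$.
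\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{endpoint}}

From now on $G$ is finitely generated and virtually nilpotent. We use $[0,\infty)$ as our half-open interval, so that closed bounded subsets of $M$ are compact.

Let $\Gamma\subset G$ be a torsion-free nilpotent subgroup of finite index, of class at most $m\ge1$. We use the following results of Malcev (see \cite{R}). The group $\Gamma$ is a cocompact lattice in a simply connected nilpotent Lie group $N$. For any subgroup $H\subset\Gamma$, the span $\fh$ of $\log H$ is a subalgebra whose dimension is the Hirsch length of $H$, and $H$ is a cocompact lattice in $\exp\fh$. Every homomorphism $H\to\R$ extends to $\exp\fh$.

Choose a relatively compact Borel neighborhood $\Omega$ of $1$ with $N=\bigsqcup_{\gamma\in\Gamma}\Omega\gamma$. Write $[x]=\gamma$ when $x\in\Omega\gamma$. Note that $[x\gamma]=[x]\gamma$ for $\gamma\in\Gamma$.

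By Plante's theorem \cite{Pl}, a finitely-generated virtually nilpotent group acting on $\R$ preserves a nonzero Radon measure $\mu$. The signed measure $\tau(g)$ of $(x,gx]$ is independent of $x$, and defines the translation number homomorphism. If there is no global fixed point, both half-lines have infinite measure, so $gx\to\pm\infty$ exactly when $\tau(g)\to\pm\infty$.

An unbounded block contains a half-line, so it is invariant and has degree $0$. Let $I$ be a bounded block, and put $H=\Gamma_I$. We define a homomorphism $\tau$ on $G$, extended from $\Gamma$ to $N$, and a subgroup $L\subset N$, in three cases.
\begin{enumerate}
\item The set $GI$ is bounded. Put $\tau=0$ and $L=N$.
\item The set $GI$ is unbounded, and $G$ has a global fixed point. Since $I$ is not invariant, $\bar I$ lies in a component $M'$ of the complement of the global fixed set. This component is an open half-line. Let $\tau$ be the translation number on $M'$, signed so that $\tau\to-\infty$ toward the finite endpoint. Put $L=N$.
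\item $M=\R$, and there is no global fixed point. Let $\tau$ be the translation number, and let $L$ be its kernel in $N$.
\end{enumerate}
For a given action, $L$ does not depend on $I$. In each case $\tau(H)=0$, so $H\subset L$. Moreover, $U=I$ has the following property:
\begin{equation}\label{window}
\bigcup\{[x]U:x\in L,\ \tau(x)\le C\}\quad\text{is bounded for every }C.
\end{equation}

Let $B$ be a compact symmetric neighborhood of $1$ in $L$. Let $|x|$ be the associated word length, and put $B^r=\{x:|x|\le r\}$. Let $\fl=\fl_1\supset\fl_2\supset\cdots$ be the lower central series of the Lie algebra of $L$. Choose complements $\fl_i=V_i\oplus\fl_{i+1}$ such that $\fh=\bigoplus(\fh\cap V_i)$. Guivarc'h's estimate \cite{Gu} states that
\begin{equation}\label{box}
1+\Big|\exp\sum X_i\Big|\asymp1+\max_i\|X_i\|^{1/i}\qquad(X_i\in V_i).
\end{equation}
Haar measure, on $L$ and on $\exp\fh$, is bi-invariant and equals Lebesgue measure in exponential coordinates. Since $H$ is a cocompact lattice in $\exp\fh$, for $r\ge1$ we get
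$$\vol B^r\asymp r^Q,\quad\#(H\cap B^r)\asymp r^P,\qquad Q=\sum_i\dim\fl_i,\quad P=\sum_i\dim(\fh\cap\fl_i).$$
By the usual packing argument, for $R\ge r\ge2$ the ball $B^R$ is covered by $O((R/r)^Q)$ left, or right, translates of $B^r$. Put $\delta=Q-P$.

We now construct paths along which the images of an interval are short. Suppose $\delta\ge1$. For an open interval $U$, let $R(U)=\{h\in\Gamma:hU\cap U\ne\emptyset\}$. Fix an open interval $U_*\supset I$ and a nonzero continuous homomorphism $\chi\colon L\to\R$ such that
\begin{equation}\label{data}
\begin{gathered}
U_*\text{ satisfies \eqref{window}},\qquad R(U_*)\subset L,\\
\chi\text{ is bounded on }R(U_*),\qquad\chi=\tau\text{ in Case 2}.
\end{gathered}
\end{equation}
Except in the proof of Theorem \ref{endpoint}, we will take $U_*=I$. Then $R(U_*)=H$, and $\chi$ exists because a proper subalgebra of a nilpotent Lie algebra lies in an ideal of codimension one.

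Choose $f\in L$ with $\chi(f)\le-6\max_B\chi$, and put
$$A_n=B^nf^n,\qquad A_n^*=B^{5n}f^n.$$
On $A_n^*$ we have $-\chi\asymp n$ and $\tau\le0$. Let $n_0=|f|$ and $n_{k+1}=n_k+\lfloor n_k/|f|\rfloor$. Then $1+1/(2|f|)\le n_{k+1}/n_k\le2$, and
\begin{equation}\label{next}
A_{n_{k+1}}\subset B^{3n_k}f^{n_k}.
\end{equation}
There is also a constant $0<\kappa<1$ such that
\begin{equation}\label{shift}
A_nl\subset B^{3n}f^n\qquad\text{whenever }l\in B^{\kappa n}.
\end{equation}
Indeed, let $1\le|l|\le\kappa n$. By \eqref{box}, the $V_i$-component of $\log(f^nlf^{-n})=e^{n\ad\log f}\log l$ is $O(\kappa n^i)$. So $|f^nlf^{-n}|\lesssim\kappa^{1/m}n$, and this gives $|f^nlf^{-n}|\le n$ if $\kappa$ is small.

Let $S=\Gamma\cap\Omega^{-1}B\Omega$. This set is finite and symmetric, and $[bx]\in S[x]$ for $b\in B$. Put
$$\Gamma_0=\Big\{[x]:x\in L,\ \tau(x)\le1+\max_{|y|\le2|f|^2}\tau(y)\Big\},$$
and let $W$ be a compact connected set containing $\Gamma_0U_*$. A \emph{path} is a sequence $g_0,\dots,g_k$ in $\Gamma_0$ with $g_{j+1}\in Sg_j$. Fix $0<\alpha\le1$. For an open interval $U\subset U_*$, define
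$$\varrho_U(x,y)=\inf\Big\{\sum_{j=0}^k|g_jU|^\alpha:\ g_0,\dots,g_k\text{ is a path from }[x]\text{ to }[y]\Big\}.$$
Write $\bar\varrho_U(X,X')$ for the mean of $\varrho_U$ on $X\times X'$. Both functions are symmetric and satisfy the triangle inequality. Finally, let $\ell_n(l)$ be the Lebesgue measure of $\bigcup_{x\in A_n^*}[xl]U_*$.

\begin{lemma}\label{average}
Let $l\in L$ satisfy $\tau(l)\le1$. Then $\sum_k\ell_{n_k}(l)\lesssim1$. Moreover, there is a constant $\Lambda$ with the following property. Suppose that
\begin{equation}\label{mult}
\#\big(lR(U)l^{-1}\cap B^{\Lambda n}\big)\le C_1n^P.
\end{equation}
Then every Borel set $X\subset B^{3n}f^n$ with $\vol X\ge\vol B^n$ satisfies
$$\bar\varrho_U(A_nl,Xl)\lesssim n^{1-\alpha\delta}\ell_n(l)^\alpha.$$
The last implied constant depends on $C_1$. No constant depends on $l$, $n$, $U$ or $X$.
\end{lemma}

\begin{proof}
Let $x,y\in L$. If $[xl]U$ meets $[yl]U$, then $[yl]=[xl]h$ with $h\in R(U)$. Hence
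$$y=b\,x\,(lhl^{-1}),\qquad b\in L\cap\Omega\Omega^{-1},$$
and $|b|$ is bounded. With $U=U_*$, this gives $|\chi(x)-\chi(y)|\lesssim1$. Since the $n_k$ grow geometrically, a point of $W$ belongs to boundedly many of the sets measured by the $\ell_{n_k}(l)$. This proves the first assertion.

If $x,y\in A_n^*$, the same identity gives $|lhl^{-1}|\le\Lambda n$ for a fixed $\Lambda$. Under \eqref{mult}, every $z\in M$ therefore satisfies
\begin{equation}\label{fiber}
\vol\{y\in A_n^*:z\in[yl]U\}\lesssim n^P.
\end{equation}
Integrating in $z$ gives $\int_{A_n^*}|[yl]U|\,dy\lesssim n^P\ell_n(l)$. By H\"older's inequality,
$$\int_{A_n^*}|[yl]U|^\alpha\,dy\lesssim n^{Q-\alpha\delta}\ell_n(l)^\alpha.$$
Fix $\eta=b_{4n}\cdots b_1$ with all $b_j\in B$. For $x\in A_n$, the points $b_j\cdots b_1x$ lie in $A_n^*$, and the elements $[b_j\cdots b_1xl]$ form a path. By invariance of Haar measure,
$$\int_{A_n}\varrho_U(xl,\eta xl)\,dx\le(4n+1)\int_{A_n^*}|[yl]U|^\alpha\,dy.$$
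We have $X\subset B^{4n}x$ for each $x\in A_n$. So it remains to integrate over $\eta\in B^{4n}$ and divide by $\vol A_n\cdot\vol X\gtrsim n^{2Q}$.
\end{proof}

For Schreier graphs of nilpotent groups, a formula of the following kind is proved in \cite{EK}.

\begin{lemma}\label{formula}
Every bounded block satisfies $\deg I=\delta=\sum_i\dim\big(\fl_i/(\fh\cap\fl_i)\big)$.
\end{lemma}

\begin{proof}
Let $g_0=1,g_1,\dots,g_n\in G$ be such that the $g_{j+1}g_j^{-1}$ lie in a fixed finite set and the $g_jI$ meet a fixed compact set. Write $g_j=t_j\gamma_j$, with $\gamma_j\in\Gamma$ and $t_j$ in a finite set of coset representatives. In Case 3 the numbers $\tau(\gamma_j)$ are bounded. So in every case $\gamma_j=\omega_jl_j$, with $l_j\in L$ and $\omega_j$ in a fixed compact set $\Omega'$. The increments $l_{j+1}l_j^{-1}$ are bounded, so $\gamma_n\in\Omega'B^r$ with $r\asymp n$.

Each set $\Omega'B^2x$ contains boundedly many points of $\Gamma$, so $\Omega'B^{2r}$ contains $O(r^Q)$ of them. A coset $\gamma H$ meeting $\Omega'B^r$ has $\gtrsim r^P$ points in $\Omega'B^{2r}$. There are therefore $O(n^\delta)$ possibilities for $g_nI$, and $\deg I\le\delta$.

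For the converse we may assume $\delta\ge1$. By \eqref{fiber} with $l=1$ and $U=I$, there are $\gtrsim n^\delta$ distinct blocks $[x]I$ with $x\in A_n$. Each such $[x]$ is reached from $1$ by a path of length $O(n)$ through $[f],[f^2],\dots,[f^n]$. Hence $\deg I\ge\delta$.
\end{proof}

In particular $D$ is an integer, and some cell has degree $D$. The bound $D\le d(G)$ is clear from the definition.

\begin{proof}[Proof of Theorem \ref{main}(a)]
We may assume that $M$ is not a single cell. First suppose that $M$ is an interval and that every cell is invariant. Compactify $M$ to $[0,1]$. Since the cells are dense, $G$ fixes their complement pointwise.

For each cell $I_i$, with translation homomorphism $\theta_i$, choose a $C^\infty$ vector field on $\R$ that is positive on $I_i$ and zero elsewhere. Conjugate within $I_i$ so that each $g$ acts there as the time-$\varepsilon_i\theta_i(g)$ map of this field. Choose $\varepsilon_i>0$ so small that, for $g$ in a finite generating set, this map is within $2^{-i-1}$ of the identity in the $C^i$ norm. Then $g-\mathrm{id}$ is the sum of a series converging in $C^\infty$. So $G$ acts by $C^\infty$ diffeomorphisms, infinitely tangent to the identity at $0$ and $1$.

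In general, $D=0$ means that $\fh=\fl$ for every bounded cell. If $L=N$, every cell has a finite orbit. On an interval this makes every cell invariant, and we are done. Two situations remain. Let $z$ be an endpoint of a cell.

On the circle, $Gz$ is finite. The group $G_z$ preserves the order of $S^1\setminus\{z\}$, so it preserves each cell. In Case 3 all cells are bounded, and each $\Gamma_I$ has Hirsch length one less than $\Gamma$. So $\tau(G)$ is cyclic, and $\Gamma_I$ has finite index in $\ker(\tau|_G)$. This kernel therefore preserves each cell and equals $G_z$, and $Gz$ is discrete.

In both situations, choose $a\in G$ sending $z$ to the next point of $Gz$. The group $G_z$ is finitely generated, so we can smooth it on $[z,az]$ as above. Transport this coordinate by powers of $a$ to the other intervals between consecutive points of $Gz$. On each such interval, an element $g\in G$ reads as some $a^{-i}ga^j\in G_z$. These maps are infinitely tangent to the identity at the endpoints, so they fit together smoothly.
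\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We use the notation of Proposition \ref{smoothing}. Choose $c_n$ larger than the word length in $G$ of every element of $S_n$, and so large that $V_{S_n,W_n}(I_i,k)\le k^{D+1/n}$ for $k\ge c_n$ and $i\le n$. Then $O_i(r)$ meets at most $r^{D+o(1)}$ cells.

Two points of $O_i(r)$ in the same cell have the form $gy_i$ and $hy_i$, where $g$ and $h$ have word length at most $r$. They differ by the translation amount of $g^{-1}h\in G_{I_i}$. Subgroups of $G$ are finitely generated and have distortion $O(r^m)$ \cite{O}, so this amount is at most $C_ir^m$. Thus $T_i(r)$ has measure at most $r^{m+D+o(1)}$, and Proposition \ref{smoothing} applies.
\end{proof}

\begin{lemma}\label{cheap}
Suppose $\alpha\delta\ge1$. For all $l\in L$ such that $\tau(l)\le1$ and $[l]$ normalizes $H$,
$$\varrho_I(1,l)\lesssim\begin{cases}1&\text{if }\alpha\delta>1,\\ \log^{1-\alpha}(2+|l|)&\text{if }\alpha\delta=1.\end{cases}$$
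\end{lemma}

\begin{proof}
We have $lHl^{-1}=\omega H\omega^{-1}$ for some $\omega\in\Omega$. Since $L$ is normal in $N$, conjugation by elements of $\Omega$ changes word length in $L$ by a bounded factor. So \eqref{mult} holds for $U=I$ and all $n$, with $C_1$ independent of $l$.

Let $k$ be least with $|l|\le\kappa n_k$, so that $k+1\lesssim\log(2+|l|)$. Apply the triangle inequality along the sequence
$$\{1\},\ A_{n_0},\ \dots,\ A_{n_k},\ A_{n_k}l,\ \dots,\ A_{n_0}l,\ \{l\}.$$
The first and last links use paths of bounded length, so they contribute $O(1)$. Lemma \ref{average} applies to the others, by \eqref{next} and \eqref{shift}. Thus
$$\varrho_I(1,l)\lesssim1+\sum_{j=0}^kn_j^{1-\alpha\delta}\big(\ell_{n_j}(1)^\alpha+\ell_{n_j}(l)^\alpha\big).$$
If $\alpha\delta>1$, the sum is bounded by a convergent geometric series. If $\alpha\delta=1$, it is $O((k+1)^{1-\alpha})$, by H\"older's inequality and the first assertion of Lemma \ref{average}.
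\end{proof}

When $G\subset\Diff_+^{1+\alpha}(M)$, the functions $\log s'$ with $s\in S$ are $\alpha$-H\"older on $W$. The chain rule along a path gives
\begin{equation}\label{dist}
\osc_U(\log h'-\log g')\lesssim\varrho_U(g,h)\qquad(g,h\in\Gamma_0).
\end{equation}
By Cauchy's mean value theorem, any two subintervals $U',U''$ of $U$ then satisfy
\begin{equation}\label{ratio}
\left|\log\frac{|hU'|}{|gU'|}-\log\frac{|hU''|}{|gU''|}\right|\lesssim\varrho_U(g,h).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Suppose first that some cell of degree $D$ is not a gap, and that $G\subset\Diff_+^{1+1/D}(M)$. By Lemmas \ref{toorbital} and \ref{formula}, there is a bounded orbital $I$ of degree $\delta\ge D$. Take $\alpha=1/\delta$. Passing to a power of the element defining $I$, we find $h\in H$ without fixed points in $I$. By \eqref{dist} and Lemma \ref{cheap},
$$\osc_I\log(h^k)'\lesssim\log^{1-\alpha}k\qquad(k\ge2).$$
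Since $h^kI=I$, the derivative of $h^k$ equals $1$ somewhere in $I$. Hence $(h^k)'\ge1/k$ on $I$ for large $k$. The images of a fundamental interval of $h$ then have infinite total length. This is impossible, because they are disjoint and lie in $I$.

Now let $I$ be a gap of degree $D$ in a component $J$. Suppose $G\subset\Diff_+^{1+\alpha}(M)$, where $\alpha D>1$ or $\alpha=D=1$. The group $H$ is the kernel of $\theta$ on $\Gamma_J$, and $\theta(\Gamma_J)$ is dense. Choose $h_k\in\Gamma_J$ with $\theta(h_k)$ strictly decreasing to $0$. The intervals $h_kI$ shrink to the right endpoint $b$ of $I$, from the right. In particular $\tau(h_k)\to0$. For large $k$ we therefore have $h_k=[l_k]$ with $l_k\in L$ and $\tau(l_k)\le1$; in Case 3 this uses that $\Omega$ is a neighborhood of $1$. By Lemma \ref{cheap}, there are paths $(g_j)$ from $1$ to $h_k$ with $\sum|g_jI|^\alpha\le C_2$, where $C_2$ is independent of $k$.

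We finish with Schwartz's distortion argument. Let $C_3$ be a common H\"older constant for the $\log s'$ on the closed $|W|$-neighborhood of $W$, and put $C_4=2C_2C_3$. Choose $U=[b,b+\eta]\subset J$ with $0<\eta\le e^{-C_4}|I|$. We claim that $|g_jU|\le|g_jI|$ along each of the paths. If this holds for all indices before $j$, the chain rule bounds the oscillation of $\log g_j'$ on $I\cup U$ by $C_4$. Then $|g_jU|\le e^{C_4}\eta|g_jI|/|I|\le|g_jI|$, as claimed.

Thus $|h_kU|\le|h_kI|\to0$, while $h_kb\to b$ from the right. For large $k$ we get $h_kU\subset U$, so $h_k$ has a fixed point in $J$. This contradicts $\theta(h_k)\ne0$.
\end{proof}

For Theorem \ref{endpoint}, let $I$ be a gap in $J\ne M$, and put $K=\Gamma_J$. We have $K\subset L$, because in Case 3 the group $K$ fixes an endpoint of $J$. Identify $K/H$ with $\Z^q$, where $q\ge2$. It has finite index in $G_J/G_I$, so the two groups have the same homomorphisms to $\R$. Let $Z(r)$ be the image of $K\cap B^r$ in $\Z^q$. For injective $\theta\colon\Z^q\to\R$ and large $r$, put
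$$\sigma(r)=\min\{|\theta(a)|:a\in Z(r)\setminus\{0\}\}.$$
The set $Z(r/2)$ contains $\gtrsim r^2$ vectors of norm $O(r)$. So $\sigma(r)\lesssim1/r$, by the pigeonhole principle. The next lemma defines the null set of Theorem \ref{endpoint}.

\begin{lemma}\label{dioph}
For almost every $\theta$, we have $\sigma(2^{j+1})\ge j^{-3}\sigma(2^j)$ for all large $j$.
\end{lemma}

\begin{proof}
The condition is invariant under scaling, so we consider injective $\theta$ with $\|\theta\|\le1$. Let $r=2^j$. For $T\ge1$, let $\zeta(T)$ be the number of $a\in Z(r/2)$ with $\|a\|\le2T$. The pigeonhole principle gives $\sigma(r)\lesssim T/\zeta(T)$; when $\zeta(T)=1$ this is trivial.

Cover $B^{2r}$ by boundedly many left translates of $B^{r/4}$. This divides $Z(2r)$ into boundedly many classes, such that differences within a class lie in $Z(r/2)$. So $Z(2r)$ contains $O(\zeta(T))$ vectors of norm at most $T$.

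If $\sigma(2r)<j^{-3}\sigma(r)$, there are a power of two $T\ge1$ and a vector $a\in Z(2r)$ with
$$T/2<\|a\|\le T,\qquad|\theta(a)|\lesssim j^{-3}T/\zeta(T).$$
For a given $a$, this confines $\theta$ to a set of measure $O(j^{-3}/\zeta(T))$. By \eqref{box}, the vectors of $Z(2r)$ have norm $O(r^m)$, so only $O(j)$ values of $T$ occur. The total measure is $O(j^{-2})$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint}]
Suppose that $\theta$ satisfies Lemma \ref{dioph}, and that $G\subset\Diff_+^{1+\alpha}(M)$ with $\alpha=1/D=1/\delta$. We will compare the images of $I$ with the images of shrinking neighborhoods of $I$, and find that on average the neighborhoods become shorter than $I$.

Normalize $\pi(I)=0$, and take $U_*=\pi^{-1}(-1,1)$. We check \eqref{data}. The interval $U_*$ lies between two $K$-translates of $I$, so it satisfies \eqref{window}. Also $R(U_*)\subset\{a\in K:|\theta(a)|<2\}$. In Case 2, $\overline{U_*}$ is a compact subset of $J\subset M'$, so $\tau$ is bounded on $R(U_*)$. In the other cases, choose $\chi$ vanishing on $K$ if $\log K$ does not span $\fl$, and let $\chi$ extend $\theta$ if it does.

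Put $s_k=\sigma(\kappa n_k)$. Start at a large index $k_0$, with $t_{k_0}=s_{k_0}<1$. Call $k>k_0$ a \emph{drop} if $s_k\le t_{k-1}/3$. Put $t_k=s_k$ at a drop, and $t_k=t_{k-1}$ otherwise. Then $s_k\le t_k<3s_k\lesssim1/n_k$, so $t_k$ decays at least exponentially. On the other hand, Lemma \ref{dioph} gives $t_k\gtrsim k^{-6}t_{k-1}$. Therefore, for large $k$,
\begin{equation}\label{drops}
\#\{\text{drops up to }k\}\gtrsim k/\log k.
\end{equation}

Let $U_k=\pi^{-1}(-t_k/2,t_k/2)$. We claim that \eqref{mult} holds for $l=1$, $n=n_k$ and $U=U_{k-1}$, with $C_1$ independent of $k$. Every $a\in R(U_{k-1})$ belongs to $K$ and satisfies $|\theta(a)|<3s_{k-1}$. Cover $B^{\Lambda n_k}$ by boundedly many left translates of $B^{\kappa n_{k-1}/2}$. Within one translate, distinct values of $\theta$ differ by at least $s_{k-1}$, so at most seven of them occur on $R(U_{k-1})$. Each value is taken there at most $\#(H\cap B^{\kappa n_{k-1}})\lesssim n_k^P$ times. This proves the claim.

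Write $\varrho=\varrho_{U_{k-1}}$ and $\varepsilon_k=\ell_{n_k}(1)^\alpha$. By Lemma \ref{average}, \eqref{next} and \eqref{shift},
\begin{equation}\label{small}
\bar\varrho(A_{n_k},A_{n_{k+1}})\lesssim\varepsilon_k,\qquad
\bar\varrho(A_{n_k},A_{n_k}a)\lesssim\varepsilon_k\quad(a\in B^{\kappa n_k}).
\end{equation}
Averaging $\varrho(x,xa)\le\varrho(x,y)+\varrho(y,xa)$ over $x,y\in A_{n_k}$ shows that the mean of $\varrho(x,xa)$ on $A_{n_k}$ is also $O(\varepsilon_k)$. Define
$$v_k=\frac1{\vol A_{n_k}}\int_{A_{n_k}}\log\frac{|[x]U_{k-1}|}{|[x]I|}\,dx\ \ge0.$$
Let $\tilde v_k$ be the same mean with $U_k$ in place of $U_{k-1}$. By \eqref{ratio} and \eqref{small}, we have $v_{k+1}\le\tilde v_k+O(\varepsilon_k)$. If $k$ is not a drop, then $\tilde v_k=v_k$.

If $k$ is a drop, choose $a\in K\cap B^{\kappa n_k}$ with $|\theta(a)|=t_k$. The intervals $a^{-1}U_k$, $U_k$ and $aU_k$ are disjoint and lie in $U_{k-1}$. For $x\in A_{n_k}$, apply \eqref{ratio} with $g=[x]$, $h=ga$, $U'=U_k$ and $U''=a^{-1}U_k$. This gives
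$$|gaU_k|\,|ga^{-1}U_k|\ge e^{-C\varrho(x,xa)}|gU_k|^2.$$
By the inequality of arithmetic and geometric means,
$$|gU_{k-1}|\ge|ga^{-1}U_k|+|gU_k|+|gaU_k|\ge3e^{-C\varrho(x,xa)/3}|gU_k|.$$
Taking logarithms and averaging, we get $\tilde v_k\le v_k-\log3+O(\varepsilon_k)$.

Finally, $\sum_{j\le k}\varepsilon_j\lesssim k^{1-\alpha}$, by Lemma \ref{average} and H\"older's inequality. Summing our inequalities and using \eqref{drops}, we obtain
$$0\le v_{k+1}\le v_{k_0+1}-\frac{ck}{\log k}+Ck^{1-\alpha}$$
for some $c>0$ and all large $k$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{worst}]
Sufficiency is Parkhe's theorem, and also follows from Theorem \ref{general}. For necessity, take a central series of $G$ with infinite cyclic quotients. Its second nontrivial term is a normal subgroup $K\cong\Z^2$. The quotient $G/K$ is torsion-free nilpotent, so it has a left-invariant order.

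Let $K$ act on an open interval $J\cong\R$ by the unit translation and a lift of a Denjoy homeomorphism. Choose its translation number $\xi$ to be irrational and such that $\theta=(1,\xi)$ avoids the null set associated with $G\supset K\supset\{1\}$. This is possible because that set is invariant under scaling.

The induced $G$-space $G\times_KJ$ is a union of intervals indexed by $G/K$. Place them in $[0,1]$ in the chosen order, with total length $1$. The action preserves the order and the union is dense, so the action extends to $[0,1]$. Embed $[0,1]$ in the interior of $M$, and extend by the identity.

No nontrivial element of $G$ has a fixed point in $J$, and $J$ is an orbital. So $J$ is an exceptional component. Its gaps have trivial stabilizers and bounded orbits. Hence the action is faithful and $D=d(G)\ge2$. By Theorem \ref{endpoint}, it is not conjugate to a $C^{1+1/d(G)}$ action.
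\end{proof}

\end{document}
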